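\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Pn}[Tm]{Proposition}
\newtheorem{Cy}[Tm]{Corollary}
\theoremstyle{definition}
\newtheorem{Dn}[Tm]{Definition}
\newtheorem{Rk}[Tm]{Remark}

\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\BC}{\mathbb C}
\newcommand{\BR}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{Systems depending rationally on the spectral parameter:
inverse problem for summable residues and characterization of
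Weyl functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Systems with several simple real poles in the spectral parameter and
locally summable Hermitian residues are considered. The inverse
problem is shown to have exactly one solution for arbitrary Weyl data,
and this solution is constructed. In particular, every bounded
holomorphic function on a half-plane is a Weyl function. A local
Borg--Marchenko-type theorem is obtained in a necessary and sufficient
form. On a finite interval, Weyl data exist precisely when the system
is determined by its monodromy matrix. Weyl functions of
projection-valued residues of class $W^{1,p}$, $1\le p\le\infty$, are
characterized.
\end{abstract}

\section{Introduction}

Systems of the form
\begin{equation}\label{sys}
w'(x,\la)=i\sum_{k=1}^m b_k(\la-d_k)^{-1}H_k(x)\,w(x,\la),
\qquad w(0,\la)=I_n,
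\end{equation}
arise as auxiliary systems for the principal chiral field and
sine-Gordon equations \cite{Kri,MST}. Here $b_k=\pm1$, the poles $d_k$
are distinct real numbers, and $x$ runs over an interval $\cI$, which
is either $[0,l]$ or $[0,\infty)$. The \emph{residues} $H_k=H_k^*$ are
locally summable $n\times n$ matrix functions, identified when they
agree almost everywhere. Up to gauge transformations, the case $m=1$
includes the skew-self-adjoint Dirac system and the system auxiliary
to the $N$-wave equation.

Near the pole $d_k$ we regard $w$ as a function of
\[
z=z_k=\frac{b_k}{d_k-\la}.
\]
The half-plane $\BC_M=\{z:\Im z>M\}$ corresponds to a disk touching
the real axis at $d_k$, and $M$ is always taken sufficiently large.

\begin{Dn}\label{DnW}
Let the values of $H_k$ be orthogonal projections of constant rank
$n_1$, and put $n_2=n-n_1$. (These positive numbers may depend on $k$.)
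An $n_1\times n_2$ matrix function $\vp_k$, holomorphic and bounded in
some $\BC_M$, is a \emph{Weyl function} of \eqref{sys} at $d_k$ if
\[
\sup_{z\in\BC_M}\left\|w(x,\la)
\begin{bmatrix}\vp_k(z)\\ I_{n_2}\end{bmatrix}\right\|<\infty
\qquad\text{for each }x\in\cI .
\]
\end{Dn}

For $n=2$ this is the definition of \cite{MST,Sa}, where the variable
$\mu=-z/2$ is used. Those papers deal with the residues
\begin{equation}\label{beta}
H_k=\beta_k^*\beta_k,\qquad \beta_k=[\beta_{k1}\ \ \beta_{k2}],\qquad
\beta_k\beta_k^*\equiv1,\qquad \beta_{k1}(0)\ne0 .
\end{equation}
For $m=2$ and $\beta_k'$ bounded on the semi-axis, Mennicken,
A.~Sakhnovich and Tretter \cite{MST} proved that Weyl functions exist
and determine the system. Sakhnovich \cite[Theorem 4.2]{Sa} gave a
procedure which recovers such a system for any $m$. He also showed
that functions with the expansion
\begin{equation}\label{asy}
\vp_k(z)=\alpha_{k0}+\alpha_{k1}z^{-1}+O(z^{-2})
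\end{equation}
are Weyl functions of a system with locally Lipschitz $\beta_k$
\cite[Theorem 4.3]{Sa}. Under the same assumption he obtained a
sufficient condition for the local coincidence of two systems
\cite[Theorem 4.4]{Sa}. The results on Weyl functions of the related
one-pole systems which are known to us are of the same kind: the
potentials are locally bounded, and solvability is proved under
asymptotic conditions like \eqref{asy}. See \cite{FKRS,SaNW,SSR} and
the review \cite[Section 3]{SaRev}. A characterization of Weyl
functions is known for self-adjoint Dirac systems \cite{SaCh}.

We remove the smoothness assumptions, the condition \eqref{asy}, and
the restrictions on the size and rank of the residues.

\begin{enumerate}
\item Arbitrary bounded holomorphic functions $\vp_1,\dots,\vp_m$ are
the Weyl functions of exactly one system with measurable
projection-valued residues, and we construct it (Theorem
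\ref{TmProj}). This is a special case of our main result, Theorem
\ref{TmMain}, where the residues have any prescribed locally summable
eigenvalues.
\item Two systems coincide on $(0,r)$ if and only if their Weyl
functions differ by $O(e^{-r\Im z})$ (Theorem \ref{TmBM}).
\item On a finite interval, the systems which have Weyl data are
exactly those determined by $w(l,\cdot)$ and the eigenvalues of the
residues. For $n=2$ the only obstruction is a subinterval over which
one of the poles cancels out (Theorem \ref{TmEx}).
\item For projection-valued residues, $H_k$ has the same $W^{1,p}$
regularity as the inverse Fourier transform of $\vp_k(z)/z$ (Theorem
\ref{TmReg}). For $p=\infty$ this replaces \eqref{asy} by a necessary
and sufficient condition.
\end{enumerate}

Several ideas in the proofs are borrowed. The reduction of several
poles to one-pole problems goes back to Krichever \cite{Kri}. The
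passage from a chain of inner functions to a differential system is
due to Potapov \cite{Po}, and our chains arise from a version of the
dressing action of loop groups \cite{PS}. For $m=1$ and residues of
rank one, uniqueness for a monodromy matrix of maximal type is part of
the Brodskii--Kisilevskii criterion \cite{BK} (see also \cite{AD}).
For Dirac-type systems with summable potentials, uniqueness from the
monodromy matrix is proved in \cite{Ma}. Local Borg--Marchenko
theorems originate in \cite{Si,GS}, and the use of Liouville's theorem
to prove them appears in \cite{Be}.

Section \ref{prel} contains preliminaries and the general definition
of Weyl data. The poles are separated in Section \ref{split}, and the
inverse problem is solved in Section \ref{inv}. The existence of Weyl
data is studied in Section \ref{ex}, and smooth residues in Section
\ref{reg}.

\section{Preliminaries}\label{prel}

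We write $F^\#(z)=F(\bar z)^*$ and
$\wh f(z)=\int_0^\infty e^{izt}f(t)\,dt$. Functions given on a finite
interval are extended by zero. The sum of the $j$ largest eigenvalues
of a Hermitian matrix $A$ is denoted by $\kappa_j(A)$.

Let $\cB$ be the ring of functions, each of which is holomorphic and
bounded in some $\BC_M$, and let $\cN$ be its field of quotients. The
\emph{mean type} of $f\in\cB$ is
\[
\tau(f)=\limsup_{y\to+\infty}y^{-1}\ln|f(iy)|.
\]
If $f\ne0$, then $-\tau(f)$ is the number $a\ge0$ in the factor
$e^{iaz}$ of the Nevanlinna factorization of $f$
\cite[Theorems 9 and 10]{dB}. Consequently,
\begin{gather}
\tau(fg)=\tau(f)+\tau(g),\qquad
\tau(f+g)\le\max\{\tau(f),\tau(g)\},\label{val}\\
|f(z)|\le e^{\tau(f)(\Im z-M)}\sup\nolimits_{\BC_M}|f|
\qquad(z\in\BC_M).\label{PL}
\end{gather}
We put $\tau(f/g)=\tau(f)-\tau(g)$, so that \eqref{val} holds in
$\cN$, and $\tau(e^{-iaz})=a$ for real $a$. A holomorphic function
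with $|f(z)|\le Ce^{a\Im z}$ in $\BC_M$ belongs to $\cN$. By
\eqref{PL}, it is bounded there if and only if $\tau(f)\le0$. If
$e^{-Mt}f(t)\in L^2(0,\infty)$, the Paley--Wiener theorem gives
\begin{equation}\label{PW}
\tau(\wh f)\le-a\quad\Longleftrightarrow\quad
f=0\ \text{ a.e. on }(0,a).
\end{equation}

For a matrix $F$ over $\cN$, let $\tau_j(F)$ be the largest type of
its $j\times j$ minors, and put $\tau(F)=\tau_1(F)$. By the
Cauchy--Binet formula, $\tau_j(FG)\le\tau_j(F)+\tau_j(G)$. The
$n\times n$ matrices $X$ with
\[
\tau(X)\le0,\qquad\tau(\det X)=0
\]
form a group $\cG$. It consists of the invertible $X$ with
$\tau(X^{\pm1})\le0$, and multiplication by its elements preserves all
$\tau_j$. Gaussian elimination, with pivots of the largest type,
represents any invertible $F$ over $\cN$ in the two forms
\begin{equation}\label{smith}
F=UL,\qquad F=U_0e^{-iz\Sigma}X^{-1}\qquad(U,U_0,X\in\cG).
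\end{equation}
Here $L$ is lower triangular, and
$\Sigma=\diag\{\sigma_1,\dots,\sigma_n\}$ is real with
$\sigma_1\ge\dots\ge\sigma_n$. Clearly
$\sigma_1+\dots+\sigma_j=\tau_j(F)$.

By Gronwall's inequality, $w(x,\la)$ is a matrix over $\cN$ in each of
the variables $z_k$. The next definition extends the one used for the
$N$-wave system in \cite{SaNW}.

\begin{Dn}\label{DnX}
Let $\Delta_k(x)$ be the diagonal matrix of the eigenvalues of
$H_k(x)$, arranged in non-increasing order. We call
$(\Delta_1,\dots,\Delta_m)$ the \emph{profile} of the system and put
\[
T_k(x)=\diag\{t_{k1}(x),\dots,t_{kn}(x)\}=\int_0^x\Delta_k(s)\,ds .
\]
A matrix $X_k\in\cG$ is a \emph{Weyl matrix} at $d_k$ if
\[
\tau\big(w(x,\la)X_k(z)e^{izT_k(x)}\big)\le0
\qquad\text{for each }x\in\cI\quad(z=z_k).
\]
\end{Dn}

The determinant of this product has type zero by Liouville's formula,
and so the product belongs to $\cG$.

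\begin{Rk}\label{RkW}
Let $\Delta_k\equiv P_0:=\diag\{I_{n_1},0\}$. Then
$\|w(x,\la)\|\le C(x)e^{x\Im z}$ in $\BC_M$. Hence a bounded
holomorphic $\vp_k$ is a Weyl function if and only if
\begin{equation}\label{Xphi}
X_k=\begin{bmatrix}I_{n_1}&\vp_k\\0&I_{n_2}\end{bmatrix}
\end{equation}
is a Weyl matrix.
\end{Rk}

A \emph{one-pole system} is a system
\begin{equation}\label{one}
Y'(x,z)=-izK(x)Y(x,z),\qquad Y(0,z)=I_n,
\end{equation}
with locally summable $K=K^*$. Its solution is entire in $z$, and
$Y^\#=Y^{-1}$. We often omit $z$ and write $Y[s,r]=Y(r)Y(s)^{-1}$.

\begin{La}\label{LaType}
For $s<r$ and $1\le j\le n$ we have
\begin{gather}
\kappa_j\Big(\int_s^rK\,dx\Big)\le\tau_j(Y[s,r])
\le\int_s^r\kappa_j(K)\,dx,\label{two}\\
\tau_j(Y[s,r]^{-1})\le\int_s^r\kappa_j(-K)\,dx.\label{back}
\end{gather}
If $Y$ and $\wt Y$ solve one-pole systems and
$\wt Y(r)Y(s)^{-1}\in\cG$ for some $r$ and $s$, then $\wt Y(r)=Y(s)$.
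\end{La}

\begin{proof}
The $j$-th exterior power of $Y$ solves a one-pole system whose
coefficient depends linearly on $K$ and has the largest eigenvalue
$\kappa_j(K)$. So we may take $j=1$. The upper bounds follow from the
identity $(|\xi|^2)'=2\Im z\,\langle K\xi,\xi\rangle$ for vector
solutions $\xi$.

Put $\tau=\tau(Y[s,r])$. Since $Y[s,r]$ is unitary on $\BR$,
inequality \eqref{PL} with $M=0$, applied to the functions
$e^{iaz}\langle Y[s,r]c,c'\rangle$ with large $a$, shows that the norm
of $Y[s,r]$ at $z=iy$ is at most $e^{\tau y}$ for all $y>0$. At this
point $Y[s,r]=I_n+y\int_s^rK+O(y^2)$. Letting $y\to0$ we get the lower
bound.

Finally, $F=\wt Y(r)Y(s)^{-1}$ is entire and
$\|F(z)\|\le e^{a|\Im z|}$ for some $a$. If $F\in\cG$, then both $F$
and $F^\#=F^{-1}$ are bounded in the upper half-plane. Thus
$F\equiv F(0)=I_n$.
\end{proof}

Let $H^2=\{\wh f:f\in L^2_n(0,\infty)\}$ be the Hardy space of
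$\BC^n$-valued functions. We denote by $\one$ the embedding of
constant vectors into $L^2_n(0,a)$, and also the constant matrix
function $I_n$. Operators act on matrix functions columnwise.

\begin{La}\label{LaInner}
Let $\cM$ be a closed subspace of $H^2$ which is invariant under
multiplication by $e^{itz}$ $(t>0)$ and contains $e^{iaz}H^2$. Then
$\cM=\Theta H^2$ for a unique entire inner $n\times n$ matrix function
$\Theta$ with $\Theta(0)=I_n$. We have $\tau(\Theta^{-1})\le a$ and
\begin{equation}\label{exp}
\|\Theta(z)-I_n-iz\Gamma\|\le a^2|z|^2e^{a|z|},\qquad
0\le\Gamma:=\one^*P\one\le aI_n,
\end{equation}
where $P$ is the orthogonal projection of $L^2_n(0,a)$ onto
$\{f:\wh f\perp\cM\}$.
\end{La}

\begin{proof}
By the Beurling--Lax theorem \cite{Lax}, $\cM=\Theta H^2$ with a
square inner $\Theta$, unique up to a constant unitary right factor,
and $e^{iaz}\Theta^{-1}$ is inner too. The reproducing kernel of
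$H^2\ominus\cM$ is
\[
i\,\frac{I_n-\Theta(z)\Theta(\zeta)^*}{z-\bar\zeta}
=\int_0^ae^{izt}(Pe_\zeta)(t)\,dt,\qquad
e_\zeta(t)=e^{-i\bar\zeta t}I_n .
\]
The right-hand side is entire in $z$ and $\Theta(\zeta)$ is
invertible, so $\Theta$ is entire. Normalizing by $\Theta(0)=I_n$ and
letting $\zeta\to0$, we obtain
$\Theta(z)=I_n+iz\int_0^ae^{izt}(P\one)(t)\,dt$. Since
$\|P\one c\|_{L^1}\le a|c|$ for $c\in\BC^n$, \eqref{exp} follows.
\end{proof}

\section{Separation of the poles}\label{split}

Krichever \cite{Kri} passed between several poles and one pole by
means of a Riemann problem. For Hermitian residues this can be done by
an ordinary differential equation which never blows up, and no
smoothness is needed.

Fix disjoint closed disks $|\la-d_k|\le\ve$. Let $\mathcal A_k$ be the
Banach algebra of $n\times n$ matrix functions which are continuous on
the $k$-th disk and holomorphic inside it. For invertible
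$g_k(x)\in\mathcal A_k$ consider the relations
\begin{gather}
g_k'=-i\sum_{j\ne k}z_jH_jg_k-iz_k(H_kg_k-g_kK_k),
\qquad g_k(0)=I_n,\label{ode}\\
H_k\gamma_k=\gamma_kK_k,\qquad
\gamma_k(x):=g_k(x)\big|_{\la=d_k}\qquad(1\le k\le m).\label{con}
\end{gather}

\begin{Tm}\label{TmSplit}
Relations \eqref{ode}, \eqref{con} define a bijection between the
systems \eqref{sys} on $\cI$ and the $m$-tuples of one-pole systems on
$\cI$ with coefficients $K_1,\dots,K_m$. It commutes with restriction
to $[0,r]$. If $Y_k$ is the solution of the $k$-th one-pole system,
then
\begin{equation}\label{fac}
w(x,\la)=g_k(x,\la)Y_k(x,z_k)\qquad(0<|\la-d_k|\le\ve).
\end{equation}
The matrices $\gamma_k(x)$ are unitary and locally absolutely
continuous in $x$. They are locally Lipschitz if all the residues are
locally bounded.
\end{Tm}

\begin{proof}
Suppose that one of the tuples $(H_k)$, $(K_k)$ is given, and use
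\eqref{con} to eliminate the other one from \eqref{ode}. The
expression $H_kg_k-g_kK_k$ vanishes at $d_k$. Multiplication by $z_k$
is a bounded map from such functions into $\mathcal A_k$. We therefore
obtain a differential equation in $\prod_k\mathcal A_k$. On each ball
small enough to lie in a region where $\|g_k^{\pm1}\|\le C$, its
right-hand side is bounded and Lipschitz, with a locally summable
function of $x$ as the constant. Picard iteration gives a unique local
solution, which continues as long as the norms $\|g_k^{\pm1}\|$ stay
bounded.

If $g_k,H_k,K_k$ satisfy \eqref{ode} and \eqref{con}, then so do
$(g_k^\#)^{-1},H_k^*,K_k^*$. The given tuple is Hermitian, and so
uniqueness yields $g_k^\#=g_k^{-1}$. Hence $\gamma_k$ is unitary, both
tuples are Hermitian, and $\|H_k(x)\|=\|K_k(x)\|$. Now Gronwall's
inequality on the circles $|\la-d_k|=\ve$ and the maximum principle
bound $\|g_k\|=\|g_k^{-1}\|$ on finite intervals. Thus the solution
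exists on $\cI$.

The two constructions solve the same relations, so they are mutually
inverse. For $\la\ne d_k$, the function $wY_k^{-1}$ satisfies the
linear equation \eqref{ode}, which proves \eqref{fac}. The assertions
on the regularity of $\gamma_k$ follow from
$\|g_k'\|\le C\sum_j\|H_j\|$.
\end{proof}

We call the one-pole systems in Theorem \ref{TmSplit} the
\emph{components} of \eqref{sys}. As a function of $z_k$, the factor
$g_k(x)$ belongs to $\cG$. This gives the first part of the next
corollary. The second part follows from \eqref{fac} and Liouville's
theorem, because $w(x,\infty)=I_n$ and $Y_k(x,0)=I_n$.

\begin{Cy}\label{CySplit}
At the pole $d_k$, the system and its $k$-th component have the same
profile, the same types $\tau_j$ and the same Weyl matrices. Two
systems satisfy $w(r,\cdot)=\wt w(r,\cdot)$ if and only if
$Y_k(r,\cdot)=\wt Y_k(r,\cdot)$ for all $k$.
\end{Cy}

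\section{Inverse problems: construction of the solution}\label{inv}

For a matrix $u$ over $\cB$, define the convolution operator
$\Omega_u$ by $\wh{\Omega_uf}=u\wh f$. It is bounded in
$L^2\big((0,\infty),e^{-2Mt}dt\big)$ for large $M$. By \eqref{PW} it
induces a bounded operator on each $L^2(0,a)$.

Let $X\in\cG$. Let $E(x)\ge0$ be a locally summable diagonal matrix
function, whose entries need not be ordered, and put
\[
T(r)=\diag\{t_1(r),\dots,t_n(r)\}=\int_0^rE\,dx,\qquad a=\|T(r)\|.
\]
An element of $\cN$ of type $\le0$ can be written as a quotient of
elements of $\cB$ with denominator of type zero. So there is a scalar
$\chi\in\cB$ with $\tau(\chi)=0$ such that $\chi X$ and
$u=\chi X^{-1}$ are matrices over $\cB$. Denote the rows of $u$ by
$u_j$, and introduce the operators
\begin{equation}\label{R}
\begin{gathered}
R_r:L^2_n(0,a)\to\bigoplus_{j=1}^nL^2(0,t_j(r)),\qquad
R_rf=\Big((\Omega_{u_j}f)\big|_{(0,t_j(r))}\Big)_{j=1}^n,\\
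S_r=R_rR_r^*,\qquad\Pi_r=R_r\one .
\end{gathered}
\end{equation}

\begin{Pn}\label{PnDress}
For any $X\in\cG$ and any real diagonal locally summable $E$, there is
exactly one system \eqref{one} such that
\begin{equation}\label{dress}
U(r):=Y(r)Xe^{izT(r)}\in\cG\qquad(r\in\cI).
\end{equation}
For almost every $x$, the matrices $K(x)$ and $E(x)$ have the same
eigenvalues. If $E\ge0$, then
\begin{equation}\label{form}
\int_0^rK(x)\,dx=\lim_{\ve\to+0}\Pi_r^*(S_r+\ve I)^{-1}\Pi_r .
\end{equation}
\end{Pn}

\begin{proof}
If $Y$ and $\wt Y$ both satisfy \eqref{dress}, then
$\wt Y(r)Y(r)^{-1}\in\cG$, and uniqueness follows from Lemma
\ref{LaType}. Adding the same scalar function to $E$ and $K$ does not
change $U(r)$. Hence, in proving existence, we assume that $E\ge0$.

{\bf Step 1.} Put
\[
\cM_r=\{F\in H^2:\ \tau(e^{-izT(r)}X^{-1}F)\le0\}.
\]
By \eqref{PW}, $\wh f\in\cM_r$ if and only if the restriction of $f$
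to $(0,a)$ lies in $\ker R_r$. So $\cM_r$ satisfies the conditions of
Lemma \ref{LaInner}. Let $\Theta_r$ and $\Gamma_r$ be given by that
lemma. The projection $P$ onto $(\ker R_r)^\perp$ is the strong limit
of $R_r^*(S_r+\ve I)^{-1}R_r$. Therefore $\Gamma_r$ equals the
right-hand side of \eqref{form}.

For $s<r$ and $h=\int_s^r\|E\|\,dx$ we have
$e^{ihz}\cM_s\subset\cM_r\subset\cM_s$. Apply Lemma \ref{LaInner} to
the subspace $\Theta_s^{-1}\cM_r$. Its inner function is
$\Theta_s^{-1}\Theta_r$, whose derivative at $z=0$ is
$i(\Gamma_r-\Gamma_s)$. For fixed $z$ and bounded $r$ we get
\[
\Theta_s^{-1}\Theta_r=I_n+iz(\Gamma_r-\Gamma_s)+O(h^2),\qquad
0\le\Gamma_r-\Gamma_s\le hI_n .
\]
Thus $\Gamma_r$ and $\Theta_r(z)$ are locally absolutely continuous in
$r$. With $K=d\Gamma_r/dr$ we have $d\Theta_r/dr=iz\Theta_rK$ almost
everywhere. Since $\Theta_0=I_n$ and $\Gamma_0=0$, the function
$Y(r)=\Theta_r^{-1}$ solves \eqref{one}, and \eqref{form} holds.

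{\bf Step 2.} The columns of $\Theta_r/(z+i)$ lie in $\cM_r$, and
$\tau(z+i)=0$. Hence $\tau(U(r)^{-1})\le0$.

Next, let $v$ be a column of $\chi Xe^{izT(r)}/(z+i)$. Then $v=\wh f$
with $e^{-Mt}f\in L^2_n(0,\infty)$ for some $M$, and
$\tau(e^{-izT(r)}X^{-1}v)\le0$. Let $f_0$ be the restriction of $f$ to
$(0,a)$. Since $\tau(v-\wh f_0)\le-a$, we have $\wh f_0\in\cM_r$, and
so $\Theta_r^{-1}\wh f_0\in H^2$. Together with
$\tau(\Theta_r^{-1})\le a$, this gives $\tau(\Theta_r^{-1}v)\le0$.
Therefore $\tau(U(r))\le0$, and \eqref{dress} is proved.

{\bf Step 3.} By \eqref{dress},
$Y[s,r]=U(r)e^{-iz(T(r)-T(s))}U(s)^{-1}$. So \eqref{two} takes the
form
\[
\kappa_j\Big(\int_s^rK\,dx\Big)\le\kappa_j\Big(\int_s^rE\,dx\Big)
\le\int_s^r\kappa_j(K)\,dx .
\]
Divide by $r-s$ and let $r\to s$. At the common Lebesgue points of
$K$ and $E$ we obtain $\kappa_j(K(s))=\kappa_j(E(s))$ for all $j$.
\end{proof}

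We can now state the main theorem.

\begin{Tm}\label{TmMain}
Let $\Delta_1,\dots,\Delta_m$ be real diagonal matrix functions with
non-increasing diagonal entries, locally summable on $\cI$, and let
$X_1,\dots,X_m\in\cG$ be arbitrary. Then there is exactly one system
\eqref{sys} on $\cI$ with the profile $(\Delta_k)$ and the Weyl
matrices $X_k$.

It is constructed as follows. First, for each $k$, find $K_k$ from
\eqref{R} and \eqref{form} with $X=X_k$ and $E=\Delta_k$. (If
$\Delta_k$ is not nonnegative, add $\|\Delta_k\|I_n$ to it and
subtract the same function from the result.) Next, solve \eqref{ode}
with $H_j=\gamma_jK_j\gamma_j^{-1}$ for all $j$. The residues are
$H_k=\gamma_kK_k\gamma_k^*$.
\end{Tm}

\begin{proof}
By Corollary \ref{CySplit}, a system has the required profile and Weyl
matrices if and only if its components do. By Proposition
\ref{PnDress} there is exactly one choice of each component. It
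remains to apply Theorem \ref{TmSplit}.
\end{proof}

\begin{Tm}\label{TmProj}
Let $\vp_1,\dots,\vp_m$ be arbitrary bounded holomorphic matrix
functions on a half-plane, of the sizes indicated in Definition
\ref{DnW}. They are the Weyl functions of exactly one system
\eqref{sys} on $\cI$ whose residues are measurable orthogonal
projections of the corresponding ranks. Its components are
\begin{equation}\label{formP}
K_k(r)=\frac{d}{dr}\big(\Pi_r^*S_r^{-1}\Pi_r\big),\qquad
S_r=I+\Omega_{\vp_k}\Omega_{\vp_k}^*,\qquad
\Pi_r=[I_{n_1}\ \ \Phi_k(t)],
\end{equation}
where $\Omega_{\vp_k}$ is taken on $(0,r)$, the operator $\Pi_r$ maps
$\BC^n$ into $L^2_{n_1}(0,r)$, and $\Phi_k$ is defined by
\begin{equation}\label{Phi}
\wh\Phi_k(z)=\vp_k(z)/(iz).
\end{equation}
\end{Tm}

\begin{proof}
Use Remark \ref{RkW} and Theorem \ref{TmMain} with $\chi=1$. Here
$R_r=[I\ \ -\Omega_{\vp_k}]$ and $-\Omega_{\vp_k}\one=\Phi_k$. Since
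$S_r\ge I$, we may put $\ve=0$ in \eqref{form}.
\end{proof}

\begin{Rk}
The functions $\Phi_k$ are those used in \cite{Sa}. The operators in
\eqref{formP} satisfy the $S$-node identity
$AS_r-S_rA^*=i\Pi_r\Pi_r^*$, where $(Af)(t)=i\int_0^tf$. Expressions
of the form \eqref{formP} are familiar from the theory of $S$-nodes
(see \cite{FKRS,SSR}). No triangular factorization of $S_r$ is needed
here, and the operator which couples different poles in \cite{Sa} is
replaced by \eqref{ode}.

Discontinuous residues do occur. For $m=1$, $n=2$ and
$\vp(z)=ce^{iz}$, formula \eqref{formP} gives $H_1=\beta^*\beta$,
where $\beta=[1\ \ 0]$ on $(0,1)$ and
$\beta=(1+|c|^2)^{-1/2}[1\ \ -c]$ on $(1,\infty)$.
\end{Rk}

\begin{Tm}\label{TmBM}
Let two systems with the same profile have Weyl matrices $X_k$ and
$\wt X_k$ on $[0,r]$. They coincide on $(0,r)$ if and only if
\begin{equation}\label{BM}
\tau\big((X_k^{-1}\wt X_k)_{ij}\big)\le t_{kj}(r)-t_{ki}(r)
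\qquad(i<j,\quad1\le k\le m).
\end{equation}
For projection-valued residues with Weyl functions $\vp_k$ and
$\wt\vp_k$, the following statements are equivalent.
\begin{itemize}
\item[{\rm(i)}] $H_k=\wt H_k$ a.e. on $(0,r)$ for all $k$.
\item[{\rm(ii)}] $\vp_k-\wt\vp_k=O(e^{-r\Im z})$ uniformly in a
half-plane $\BC_M$, for all $k$.
\item[{\rm(iii)}] For each $k$ there is a non-horizontal ray in
$\BC_M$ on which $\vp_k-\wt\vp_k=O(e^{-\rho\Im z})$ for every
$\rho<r$.
\end{itemize}
\end{Tm}

\begin{proof}
By Theorem \ref{TmSplit} it suffices to compare the $k$-th components,
and we omit $k$. Put $Z(s)=e^{-izT(s)}X^{-1}\wt Xe^{izT(s)}$. In the
notation \eqref{dress},
\[
Y(s)\wt Y(s)^{-1}=U(s)Z(s)\wt U(s)^{-1}.
\]
By Lemma \ref{LaType}, $Y(s)=\wt Y(s)$ if and only if $Z(s)\in\cG$.
As $\tau(\det Z(s))=0$, this means that $\tau(Z(s))\le0$. The type of
$Z_{ij}(s)$ equals $\tau((X^{-1}\wt X)_{ij})+t_i(s)-t_j(s)$. It is
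nonpositive for $i\ge j$, and it is non-decreasing in $s$ for $i<j$.
Hence $Y(s)=\wt Y(s)$ for all $s\le r$ exactly when \eqref{BM} holds.

For the matrices \eqref{Xphi}, condition \eqref{BM} reads
$\tau(\vp-\wt\vp)\le-r$. By \eqref{PL} this is (ii), and (ii) implies
(iii). Under (iii), the function $e^{-i\rho z}(\vp-\wt\vp)$ has
exponential growth and is bounded on the ray and on a horizontal line
crossing it. By the Phragm\'en--Lindel\"of theorem it is bounded in
the two angles between them. So $\tau(\vp-\wt\vp)\le-\rho$ for all
$\rho<r$.
\end{proof}

\section{Existence of Weyl matrices}\label{ex}

In this section $\cI=[0,l]$. Not every measurable system can be
recovered. Indeed, let $m=1$, $n=2$, and let $H_1=P$ on $(0,1)$ and
$H_1=I_2-P$ on $(1,2)$, where $P$ is an orthogonal projection of rank
one. Then $w(2,\la)=e^{-iz}I_2$ whatever $P$ is. We shall see that for
$n=2$ such cancellations are the only obstruction.

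\begin{Dn}
Let $n=2$. An interval $[s,r]$ is \emph{idle} for the pole $d_k$ if
$H_k$ is non-scalar on a subset of $[s,r]$ of positive measure, while
\[
\exp\Big(\frac{iz_k}{2}\int_s^r\tr H_k\,dx\Big)\,
w(r,\la)w(s,\la)^{-1}
\]
has a removable singularity at $d_k$.
\end{Dn}

\begin{Tm}\label{TmEx}
For a system \eqref{sys} on $[0,l]$ the following are equivalent.
\begin{itemize}
\item[{\rm(a)}] It has a Weyl matrix at every pole.
\item[{\rm(b)}] At every pole $d_k$ the types are maximal:
\[
\tau_j(w(l,\cdot))=\int_0^l\kappa_j(H_k)\,dx\qquad(1\le j\le n).
\]
\item[{\rm(c)}] No other system with the same $d_k$, $b_k$ and profile
has the same monodromy matrix $w(l,\cdot)$.
\end{itemize}
If $n=2$, they are also equivalent to
\begin{itemize}
\item[{\rm(d)}] No subinterval of $[0,l]$ is idle for any pole.
\end{itemize}
\end{Tm}

\begin{proof}
By Theorem \ref{TmSplit} and Corollary \ref{CySplit}, each condition
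holds for the system if and only if it holds for all the components.
So we consider a system \eqref{one} with a profile $\Delta$. Using
\eqref{smith}, write
\begin{equation}\label{mon}
Y(l)=U_0e^{-iz\Sigma}X^{-1}.
\end{equation}
Condition (b) means that $\Sigma=T(l)$. It is clear that (a) implies
(b).

{\bf Step 1.} Let (b) hold. We show that $X$ is a Weyl matrix. Fix
$r<l$ and write $Y(r)X=UL$ as in \eqref{smith}. The value of
$\tau_{n-j}$ for the last $n-j$ columns of this matrix is
$\sum_{i>j}\tau(L_{ii})$. On the other hand,
$Y(r)X=Y[r,l]^{-1}U_0e^{-izT(l)}$. Hence, by \eqref{back},
\[
\sum_{i>j}\tau(L_{ii})\le-\sum_{i>j}\big(t_i(l)-t_i(r)\big)
+\sum_{i>j}t_i(l)=\sum_{i>j}t_i(r).
\]
Since $\tau(\det L)=\tr T(r)$, this and \eqref{two} give
\[
\sum_{i\le j}t_i(r)\le\sum_{i\le j}\tau(L_{ii})\le\tau_j(L)
\le\sum_{i\le j}t_i(r).
\]
So equality holds throughout, and $\tau(L_{jj})=t_j(r)$. For $i>j$,
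the minor of $L$ with rows $1,\dots,j-1,i$ and columns $1,\dots,j$
equals $L_{11}\cdots L_{j-1,j-1}L_{ij}$. Therefore
$\tau(L_{ij})\le t_j(r)$. Thus $\tau(Le^{izT(r)})\le0$, which proves
(a).

The matrix $X$ was obtained from $Y(l)$ alone. It is therefore a Weyl
matrix of every system with the same profile and monodromy matrix, and
(c) follows from Theorem \ref{TmMain}.

{\bf Step 2.} Let (b) fail. By \eqref{two}, the diagonal of $\Sigma$
is majorized by that of $T(l)$, and the traces are equal. By Rado's
theorem \cite{MO},
\[
\Sigma=\sum_\pi c_\pi T(l)^\pi,\qquad c_\pi\ge0,\qquad
\sum_\pi c_\pi=1,
\]
where the superscript $\pi$ denotes a permutation of the diagonal
entries. Both $\Sigma$ and $T(l)$ are ordered and $\Sigma\ne T(l)$.
Hence there are $\pi_1,\pi_2$ with
$c:=\min\{c_{\pi_1},c_{\pi_2}\}>0$ and
$T(l)^{\pi_1}\ne T(l)^{\pi_2}$.

Lyapunov's convexity theorem \cite[Theorem 5.5]{Ru} shows that, for
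$0\le\theta\le1$, each measurable set $J$ has a subset $J'$ with
$\int_{J'}\Delta=\theta\int_J\Delta$. So we can partition $(0,l)$ into
sets $J_\pi$ with $\int_{J_\pi}\Delta=c_\pi T(l)$, and choose
$J_1\subset J_{\pi_1}$ and $J_2\subset J_{\pi_2}$ with
$\int_{J_1}\Delta=\int_{J_2}\Delta=cT(l)$. Put $E=\Delta^\pi$ on
$J_\pi$. Define $\wt E$ in the same way, except that
$\wt E=\Delta^{\pi_2}$ on $J_1$ and $\wt E=\Delta^{\pi_1}$ on $J_2$.
Then $E$ and $\wt E$ differ on a set of positive measure, and both
have the integral $\Sigma$.

Proposition \ref{PnDress}, applied to $(X,E)$ and $(X,\wt E)$, yields
two systems with the profile $\Delta$. By \eqref{mon} and Lemma
\ref{LaType}, both have the monodromy matrix $Y(l)$. If they were
equal, then $\exp\big(iz\int_0^r(E-\wt E)\big)$ would belong to $\cG$
for all $r$, forcing $E=\wt E$. So (c) fails.

{\bf Step 3.} Let $n=2$. Subtracting a scalar function from $K$, we
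assume that $\tr K=0$. Then $\det Y=1$ and $\kappa_1(K)=\|K\|$. Put
\[
\varrho(s,r)=\tau\big(Y(r)Y(s)^{-1}\big).
\]
This function is symmetric, since the inverse of a matrix of
determinant one is its adjugate. It satisfies the triangle inequality,
and $\varrho(s,r)\le\int_s^r\|K\|$ for $s<r$. So $\varrho$ is a
continuous pseudometric. By Lemma \ref{LaType}, an interval $[s,r]$ is
idle exactly when $\varrho(s,r)=0<\int_s^r\|K\|$. Condition (b) says
that $\varrho(0,l)=\int_0^l\|K\|$, and so it implies (d).

For the converse we use the tree structure of $SL_2$ over a valued
field (cf.\ \cite{Ch}). Given points $x_1,\dots,x_4$ and constant rows
$c_1,\dots,c_4$, put
\[
p_{ij}=\det\begin{bmatrix}c_iY(x_i)\\c_jY(x_j)\end{bmatrix}
=c_iY(x_i)Y(x_j)^{-1}\begin{bmatrix}0&1\\-1&0\end{bmatrix}c_j^T
\qquad(i<j).
\]
The constant linear combinations of the entries of a nonzero matrix
$F$ which have type less than $\tau(F)$ correspond to a proper linear
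subspace of coefficients. Thus $\tau(p_{ij})=\varrho(x_i,x_j)$ unless
$(c_i,c_j)$ is a zero of a certain nonzero bilinear form. Choose the
rows so that all six equalities hold. The identity
$p_{13}p_{24}=p_{12}p_{34}+p_{14}p_{23}$ and \eqref{val} give
\[
\varrho(x_1,x_3)+\varrho(x_2,x_4)\le
\max\{\varrho(x_1,x_2)+\varrho(x_3,x_4),\
\varrho(x_1,x_4)+\varrho(x_2,x_3)\}.
\]
For a fixed $x$ put
$(y|y')=\frac12\big(\varrho(x,y)+\varrho(x,y')-\varrho(y,y')\big)$.
The last inequality becomes
\begin{equation}\label{grom}
(y|y'')\ge\min\{(y|y'),(y'|y'')\}.
\end{equation}

{\bf Step 4.} Assume (d), and suppose that $\alpha=(s|r)>0$ for some
$s<x<r$. Let $y_1$ be the last point of $[s,x]$ with
$(y_1|r)\ge\alpha$. Then $y_1<x$, because $(x|r)=0$. For
$y\in(y_1,x]$ we have $(y|r)<\alpha$, and \eqref{grom} gives
$(y|y_1)<\alpha$. Letting $y\to y_1$ we get
$\varrho(x,y_1)\le\alpha$. In the same way, the first point $y_2$ of
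$[x,r]$ with $(y_1|y_2)\ge\alpha$ satisfies $y_2>x$ and
$\varrho(x,y_2)\le\alpha$. Therefore
\[
\varrho(y_1,y_2)=\varrho(x,y_1)+\varrho(x,y_2)-2(y_1|y_2)\le0,
\]
whereas $\varrho(x,y_1)\ge(y_1|r)>0$. So $[y_1,y_2]$ is idle, contrary
to (d).

It follows that $\varrho(s,r)=\varrho(s,x)+\varrho(x,r)$ whenever
$s<x<r$. For any partition $\{x_j\}$ of $[0,l]$, inequality
\eqref{two} now yields
\[
\varrho(0,l)=\sum_j\varrho(x_{j-1},x_j)\ge
\sum_j\Big\|\int_{x_{j-1}}^{x_j}K\,dx\Big\| .
\]
As the mesh tends to zero, the right-hand side tends to
$\int_0^l\|K\|$. This proves (b).
\end{proof}

\begin{Rk}
Condition (d) is a counterpart of the notion of a tree-reduced path of
Hambly and Lyons \cite{HL}. For the related problem of recovering the
length of such a path, see \cite{Me}. The condition does not require
any regularity. For instance, let $m=1$ and $H_1=\beta^*\beta$ with a
measurable unit row $\beta=[\beta_1\ \ \beta_2]$ such that
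$|\beta_1|>|\beta_2|$ a.e. Then $\int_s^r(H_1-\frac12I_2)\,dx\ne0$ for
all $s<r$, and by \eqref{two} no interval is idle.
\end{Rk}

\begin{Pn}\label{PnCont}
For any $n$, a system with continuous residues and a constant profile
has Weyl matrices on $[0,l]$.
\end{Pn}

\begin{proof}
The components are continuous too, and we check (b) for each of them.
By \eqref{smith}, $\tau_j(Y(l))$ is concave in $j$. In view of
\eqref{two}, it suffices to treat those $j$ for which the $j$-th and
$(j+1)$-th eigenvalues differ. Pass to the $j$-th exterior power and
subtract a constant. We may then assume that $KP=0$ and
$K\le-\delta(I-P)$, where $\delta>0$ and $P(x)$ is a continuous
orthogonal projection of rank one. We must prove that
$\tau(Y(l))\ge0$.

For $0<\ve<1/2$ choose a Hermitian $Q\in C^1[0,l]$ with
$\|Q-(2P-I)\|\le\ve$. Let $\xi'=yK\xi$, where $\xi(0)$ is a unit
vector in the range of $P(0)$, and put $F=\langle Q\xi,\xi\rangle$.
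With $\eta=C\ve y+C_\ve$, where $C$ depends only on $K$, we have
\[
F'\ge2y\delta|(I-P)\xi|^2-\eta|\xi|^2,\qquad
|\xi|^2\le2F+4|(I-P)\xi|^2 .
\]
For small $\ve$ and large $y$ we have $2\eta\le y\delta$, and so
$F'\ge-2\eta F$. Hence $2|\xi(l)|^2\ge F(l)\ge\frac12e^{-2\eta l}$.
Thus $\tau(Y(l))\ge-C\ve l$, and $\ve$ is arbitrarily small.
\end{proof}

\section{Weyl functions of smooth residues}\label{reg}

In this section all the residues are orthogonal projections of
constant ranks, and $1\le p\le\infty$. Apply Theorem \ref{TmBM} to the
$k$-th component and use \eqref{PW}. We see that all the Weyl
functions $\vp_k$ of a system on $[0,l]$ generate, by \eqref{Phi}, the
same function $\Phi_k$ on $(0,l)$.

\begin{Tm}\label{TmReg}
For a system on $[0,l]$ and a fixed $k$, the following are equivalent.
\begin{itemize}
\item[{\rm(i)}] $H_k\in W^{1,p}(0,l)$, and the upper left
$n_1\times n_1$ block of $H_k(0)$ is invertible.
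\item[{\rm(ii)}] The system has a Weyl function $\vp_k$, and
$\Phi_k\in W^{1,p}(0,l)$.
\end{itemize}
\end{Tm}

No smoothness is required of the other residues. In the case
\eqref{beta}, the condition on $H_k(0)$ is $\beta_{k1}(0)\ne0$. The
proof uses an integral equation of Krein's type \cite{Kr}. For
self-adjoint Dirac operators with $L^p$ potentials, compare
\cite{AHM}.

\begin{proof}
We have $H_k=\gamma_kK_k\gamma_k^*$ with a Lipschitz unitary
$\gamma_k$ and $\gamma_k(0)=I_n$. So it suffices to consider the
$k$-th component, and we omit $k$. The condition on $K(0)$ means that
$\ker K(0)$ is spanned by the columns of a matrix
$\left[\begin{smallmatrix}c\\I\end{smallmatrix}\right]$.

Let $\cW_p$ be the class of matrix functions $c+\wh a+e^{ilz}h$, where
$c$ is constant, $a\in L^p(0,l)$, and $h$ is a matrix over $\cB$. By
Young's inequality it is closed under multiplication. It is closed
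under inversion when $c$ is invertible: use the Neumann series in
$L^1\big((0,\infty),e^{-Mt}dt\big)$ with large $M$, and Young's
inequality again. By \eqref{PW}, a bounded $\vp$ belongs to $\cW_p$ if
and only if $\Phi\in W^{1,p}(0,l)$, and then
$\Phi(t)=-c-\int_0^ta$ on $(0,l)$.

{\bf Step 1.} Assume (i). Following Kato \cite{Ka}, solve
$Q'=(K'K-KK')Q$ with a unitary $Q(0)$ such that $Q(0)^*K(0)Q(0)=P_0$.
Then $Q$ is unitary, $Q^*KQ\equiv P_0$, and $V=Q^*Q'\in L^p$ has zero
diagonal blocks. The block columns of $Z=[Z_1\ \ Z_2]=Y^{-1}Q$ satisfy
\[
Z_1'=izZ_1+Z_2V_{21},\qquad Z_2'=Z_1V_{12}.
\]
Solve these equations by iteration. The term of order $N\ge1$ in
$Z_2(l,z)$ is the integral over $0<x_1<\dots<x_N<l$ of
\[
e^{iz(x_N-x_{N-1}+\dots\pm x_1)}
\]
times a block column of $Q(0)$ and blocks of $V(x_1),\dots,V(x_N)$.
Take the alternating sum, which lies in $(0,l)$, as a new variable in
place of $x_N$. By Minkowski's inequality the term equals $\wh a_N$
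with
\[
\|a_N\|_{L^p(0,l)}\le\|V\|_p\|V\|_1^{N-1}/(N-1)!.
\]
Hence $Z_2(l,\cdot)\in\cW_p$. Its constant term is the second block
column $Q_2(0)$ of $Q(0)$, which spans $\ker K(0)$ and so has an
invertible lower block. Therefore
$\vp=Z_{12}(l)Z_{22}(l)^{-1}\in\cW_p$. Since $K\ge0$, the function
\[
Y(x)\begin{bmatrix}\vp\\I\end{bmatrix}
=Y[x,l]^{-1}Q_2(l)Z_{22}(l)^{-1}
\]
is bounded in $\BC_M$ for each $x\le l$. This proves (ii).

{\bf Step 2.} Assume (ii), and let $c$ be the constant term of
$\vp\in\cW_p$. Choose a constant unitary $O$ such that the upper block
of $O\left[\begin{smallmatrix}c\\I\end{smallmatrix}\right]$ is zero,
and write $O\left[\begin{smallmatrix}\vp\\I\end{smallmatrix}\right]
=\left[\begin{smallmatrix}v_1\\v_2\end{smallmatrix}\right]$. Then
$v_1v_2^{-1}\in\cW_p$ is a Weyl function for the coefficient $OKO^*$,
and its constant term is zero. A summand $e^{ilz}h$ does not affect
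the Weyl property on $[0,l]$. Thus we may assume that $\vp=\wh a$ with
$a\in L^p(0,l)$. We have to show that $K\in W^{1,p}$ and $K(0)=P_0$.

For $r\le l$ consider the operator
\[
(\cK_r\psi)(t)=\int_0^r\nu(t-s)\psi(s)\,ds\quad(0<t<r),\qquad
\nu(t)=\begin{bmatrix}0&a(t)\\-a(-t)^*&0\end{bmatrix}.
\]
It is skew-adjoint in $L^2$, so $\|(I-\cK_r)^{-1}\|\le1$ there. Write
$\nu=\nu^0+\nu^1$, where $\|\nu^0\|_{L^1}\le1/2$ and $\nu^1$ is
bounded, and split $\cK_r=\cK_r^0+\cK_r^1$ accordingly. Let
$\omega\in L^1(\BR)$ be the sum of the convolution powers of
$\|\nu^0(t)\|$ of orders $1,2,\dots$. We claim that for
$f\in L^1(0,r)$ the equation $(I-\cK_r)\psi=f$ has a unique solution
in $L^1$, and
\begin{equation}\label{maj}
|\psi|\le|f|+\omega*|f|+C\|f\|_1 .
\end{equation}
Here and below $C$ is independent of $r$.

Indeed, $\psi^0=(I-\cK^0_r)^{-1}f$ is majorized by the first two terms
in \eqref{maj}. The function $\cK_r^1\psi^0$ is bounded by
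$C\|f\|_1$. So $\psi=\psi^0+(I-\cK_r)^{-1}\cK_r^1\psi^0$ is a solution
with $\|\psi\|_1\le C\|f\|_1$. Every summable solution satisfies
$\psi=\psi^0+(I-\cK_r^0)^{-1}\cK_r^1\psi$, where the last term is
bounded by $C\|\psi\|_1$. This gives \eqref{maj}. It also shows that a
solution with $f=0$ is bounded, and hence zero.

Let $\psi_r$ be the $n\times n_2$ solution for
$f=\left[\begin{smallmatrix}a\\0\end{smallmatrix}\right]$. By
\eqref{maj}, $|\psi_r|\le A$ with a function $A\in L^p(0,l)$
independent of $r$. For $s<r$, on the interval $(0,s)$ we have
\[
\big((I-\cK_s)(\psi_r-\psi_s)\big)(t)
=\int_s^r\nu(t-t')\psi_r(t')\,dt'.
\]
Therefore $\|\psi_r-\psi_s\|_{L^1(0,l)}\le C\int_s^rA$. It follows
that
\begin{equation}\label{F}
F_r(z):=\begin{bmatrix}0\\I_{n_2}\end{bmatrix}+\wh\psi_r(z)
\quad\text{satisfies}\quad
\|F_r(z)-F_s(z)\|\le C\int_s^rA\,dt\quad(z\in\BR).
\end{equation}

{\bf Step 3.} The first block row of the equation for $\psi_r$ says
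that $[I\ \ -\vp]F_r$ is the Fourier transform of a summable function
supported on $[r,\infty)$. The second block row says that
$[\vp^\#\ \ I]F_r-I$ is the Fourier transform of a summable function
supported on $(-\infty,0]$. Also, $e^{irz}F_r^\#$ is bounded in the
upper half-plane. With $X$ of the form \eqref{Xphi}, these facts give
\[
\tau\big(e^{-izrP_0}X^{-1}F_r\big)\le0,\qquad
\tau\big(F_r^\#Xe^{izrP_0}\big)\le0 .
\]
Since $Y(r)Xe^{izrP_0}\in\cG$, both $Y(r)F_r$ and
$(Y(r)F_r)^\#=F_r^\#Y(r)^{-1}$ have nonpositive type. The entire
function $Y(r)F_r$ is $O(e^{2r|\Im z|})$. So it is bounded, and
\[
Y(r,z)F_r(z)\equiv F_r(0)=:B(r).
\]
Letting $z\to\infty$ along $\BR$, we obtain $B^*B=I_{n_2}$ by the
Riemann--Lebesgue lemma. By \eqref{F}, $B\in W^{1,p}(0,l)$ and
$B(0)=\left[\begin{smallmatrix}0\\I\end{smallmatrix}\right]$.

Now differentiate $F_r(z)=Y(r,z)^{-1}B(r)$ in $r$. By \eqref{F}, for
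almost every $r$ and all integers $z$,
\[
\|izK(r)B(r)+B'(r)\|\le CA(r).
\]
Hence $KB=0$ almost everywhere. As $K$ is an orthogonal projection of
rank $n_1$, we conclude that $K=I_n-BB^*$. This proves (i).
\end{proof}

\begin{Cy}\label{CyChar}
{\rm(1)} Functions $\vp_1,\dots,\vp_m$ are the Weyl functions of a
system \eqref{sys}, \eqref{beta} on $[0,\infty)$ with locally
Lipschitz $\beta_k$ if and only if they are holomorphic and bounded in
a half-plane and the functions $\Phi_k$ are locally Lipschitz on
$[0,\infty)$.

{\rm(2)} The map $(H_k)\mapsto(\Phi_k)$ is a bijection from the
systems on $[0,\infty)$ which satisfy condition {\rm(i)} of Theorem
\ref{TmReg} for all $k$ and $l$ onto all the $m$-tuples of matrix
functions of class $W^{1,p}_{\rm loc}[0,\infty)$ of the corresponding
sizes.
\end{Cy}

\begin{proof}
Part (1) follows from Theorems \ref{TmProj} and \ref{TmReg}. If $H_k$
is locally Lipschitz, the construction of $Q$ in Step 1, applied to
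$H_k$, provides the locally Lipschitz row $\beta_k=[1\ \ 0]Q^*$.

In part (2), the map is well defined by Theorem \ref{TmReg} and
injective by Theorem \ref{TmBM}. Given $\Phi_k$, apply Theorem
\ref{TmProj} on $[0,l]$ to the functions
\[
\vp_k(z)=-\Phi_k(0)-\int_0^le^{izt}\Phi_k'(t)\,dt .
\]
The resulting systems satisfy (i) by Theorem \ref{TmReg}, and they
agree for different $l$ by Theorem \ref{TmBM}.
\end{proof}

\begin{Rk}
Part (2) imposes no growth condition. For example,
$\Phi_k(t)=e^{t^2}$ corresponds to a system with locally Lipschitz
residues which has Weyl functions on every finite interval but none on
the semi-axis. It is still recovered from the functions $\Phi_k$. We
do not characterize the Weyl functions for which the derivatives
$\beta_k'$ are bounded uniformly on the whole semi-axis.
\end{Rk}

\end{document}
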